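\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[nottoc]{tocbibind}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Hau}{\mathscr{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dm}{\operatorname{div}_{\mu}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tl}{\mathsf{t}}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\eps}{\epsilon}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sett}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

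\title{The optimal waiting time in\\ Brakke's local regularity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an integral Brakke flow in a ball of radius $2\rho$ which starts within distance $\gamma\rho$ of a plane and with less mass than two sheets. Unless it vanishes, such a flow is known to be a smooth graph near the centre after a waiting time $\gamma^{\alpha}\rho^2$, for some small $\alpha>0$. We show that the waiting time $\frac{3}{\pi}\gamma\rho^2$ suffices, in every dimension and codimension, and that neither the exponent $1$ nor the constant $3/\pi$ can be improved. The reason is that in a slab of height $\gamma$ the region covered by a single sheet spreads asymptotically at least with speed $\pi/(3\gamma)$, which is the speed of a translating triple junction.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Overview.}
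A Brakke flow is a family of Radon measures which moves by mean curvature in a weak sense. Brakke's local regularity theorem \cite[6.10, 6.11]{brakke} asserts that such a flow is smooth where it is flat and has the mass of fewer than two sheets. A complete proof is due to Kasai and Tonegawa \cite{kt}, \cite{tonegawa}. In these versions regularity is lost at both ends of the time interval. The loss at the final time was removed by Lahiri \cite{lahiri}. It was removed again by Stuvard and Tonegawa \cite{st}, who allow forcing terms and obtain estimates linear in the height, and by De Philippis, Gasparetto and Schulze \cite{dgs}. For the corresponding theorem on smooth flows see White \cite{white}.

The loss at the initial time is real. A mass bound on a ball allows several sheets over part of that ball, and these need time to disappear. For initial height $\gamma\rho$ in a ball of radius $2\rho$, Lahiri \cite[Thm.\ 1.1]{lahiri} bounds the waiting time by $\gamma^{\alpha}\rho^2$ with a small unspecified $\alpha>0$. In \cite[Thm.\ 1.1]{st} one waits for a fixed multiple of $\rho^2$. We know of no better bound under these hypotheses. Here we find the optimal one.

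\paragraph{Results of the present article.}
All flows are integral $n$-dimensional Brakke flows in $\R^{n+k}$, where $n,k\geq1$ are arbitrary. Constants may depend on $n$ and $k$. The notation is explained in Section \ref{sec:prelim}. Our main result keeps the height and mass hypotheses of \cite[Thm.\ 1.1]{lahiri}.

\begin{thm}\label{main}
There are $\alpha_0,c_*\in(0,1)$ and $C_1,C_2,\ldots<\infty$, and for every $\lambda\in(0,1)$ there is a $\gamma_0\in(0,1)$, with the following property.

Let $\gamma\in[0,\gamma_0]$, $\rho>0$, $t_1\in\R$, $t_2\in(t_1+\frac3\pi\gamma\rho^2,t_1+\alpha_0\rho^2]$ and $a=(\hat a,\tilde a)\in\R^n\times\R^k$. Let $(\mu_t)_{t\in[t_1,t_2]}$ be a Brakke flow in $\mathbf B(a,2\rho)$ such that $a\in\spt\mu_{t_2}$,
\begin{align}
\spt\mu_{t_1}\cap\mathbf B(a,2\rho)&\subset\{(x,y):|y-\tilde a|\le\gamma\rho\},\label{hypa}\\
\mu_{t_1}(\mathbf B(a,\rho))&\le(2-\lambda)\omega_n\rho^n.\label{hypb}
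\end{align}
Put $I:=(t_1+\frac3\pi\gamma\rho^2,t_2)$.

Then there is a smooth $u:B(\hat a,\gamma_0\rho)\times I\to\R^k$, whose graph moves by mean curvature, with
\[
\mu_t\mres\mathbf C(a,\gamma_0\rho,\rho)=\Hau^n\mres\operatorname{graph}u(\cdot,t)\quad\text{for all }t\in I .
\]
For $j\geq1$ and $t\in I$ it satisfies
\[
\sup|D^ju(\cdot,t)|\le C_j\,\rho\,\big(\gamma+e^{-c_*\rho^2/(t-t_1)}\big)\big(t-t_1-\tfrac3\pi\gamma\rho^2\big)^{-j/2}.
\]
\end{thm}

Behind this is a statement about speed. It needs the mass bound for two sheets only on one ball, which may be as small as a fixed multiple of the height.

\begin{thm}\label{speed}
For all $\lambda,\eps\in(0,1)$ and $\Lambda<\infty$ there is an $R_*<\infty$ with the following property.

Let $\gamma\in(0,1/R_*]$ and let $(\mu_t)_{t\in[0,t_2]}$ be a Brakke flow in $B_1\times\R^k$, supported in $\{|y|\le\gamma\}$, with $\mu_0(B_1\times\R^k)\le\Lambda$. Suppose
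\[
\mu_0(B(x_0,r)\times\R^k)\le(2-\lambda)\omega_nr^n
\]
for some ball $B(x_0,r)\subset B_{1-\eps}$ with $r\geq R_*\gamma$. Let $(x_*,y_*)\in\spt\mu_{t_2}$ with $|x_*|\le1-\eps$ and
\[
t_2\geq\tfrac3\pi\gamma\,(|x_*-x_0|+r+\eps).
\]

Then over $B(x_*,\sqrt{\eps\gamma}/8)$ and for $t\in[t_2-\eps\gamma/64,t_2)$ the flow is a smooth graph of multiplicity one, with gradient at most $C\sqrt{\gamma/\eps}$.
\end{thm}

\begin{prop}\label{sharp}
Theorems \ref{main} and \ref{speed} become false if $3/\pi$ is replaced by a smaller constant. Moreover, there is no $\lambda\in(0,1)$ for which Theorem \ref{main} holds with a waiting time $o(\gamma)\rho^2$.
\end{prop}

\begin{rem}
Thus $3/\pi$ is the best constant in Theorem \ref{main} that works for all $\lambda$. We do not determine the best constant for a fixed $\lambda$, nor for smaller classes of flows that exclude triple junctions. The constants $\gamma_0$ and $R_*$ come from compactness arguments.
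\end{rem}

\paragraph{Organisation and sketch of the proof.}
Section \ref{sec:prelim} collects notation and known results. From Section \ref{sec:spread} on we scale the height to $1$. We first show that the regions of multiplicity at most one and at most two spread with a definite speed. Seen from far away, they lie above the graphs of Lipschitz arrival times $\Theta_1\geq\Theta_2$, and our task is to prove $|D\Theta_1|\le3/\pi$. A direct choice of test function shows that a front from one to three or more sheets has speed at least $8/7>\pi/3$. So only fronts from one to two sheets matter.

A front that translates with speed $v$ satisfies a flux inequality which gives $2\cos v\le1$, that is $v\geq\pi/3$. A general front need not translate. To compare it with translators we use the area with weight $e^{v(x_1-vt)}$. This weight magnifies everything ahead of the front, so we need to know that the flow there is exponentially close to two planes. The obstacle is that the two sheets may be joined by many necks. In Section \ref{sec:excess} we show that necks cannot save area: on average, the signed mass excess is bounded below by a positive multiple of the tilt excess. Section \ref{sec:ahead} turns this into exponential decay ahead of the front, and Section \ref{sec:front} contains the weighted estimate. Theorems \ref{main} and \ref{speed} are deduced in Section \ref{sec:regularity}. The examples are in Appendix \ref{sec:examples}.

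Several ideas come from elsewhere. The graphical region is enlarged in small steps in \cite[Lem.\ 5.2]{lahiri}, under mass ratio bounds at all centres and scales. The mass estimate in Lemma \ref{spread} is a parabolic relative of the volume doubling of Colding and Minicozzi \cite{cm}. Exponentially weighted energies for travelling fronts go back to Fife and McLeod \cite{fm}, and our use of them is modelled on Gallay and Risler \cite{gr}. The singular integral argument in Section \ref{sec:excess} adapts Allard's strong constancy lemma \cite{allard86} and the method of De Philippis and Rindler \cite{dr}. For stationary varifolds an \emph{upper} bound of the signed excess by the tilt is proved in \cite{openai}; we need a lower bound and do not use that work. The translating triple junction appears in Mantegazza, Novaga and Tortorelli \cite[Lem.\ 5.8]{mnt}.

\section{Preliminaries}\label{sec:prelim}

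\paragraph{Notation.}
Points of $\R^{n+k}$ are written $z=(x,y)$ with $x\in\R^n$ horizontal and $y\in\R^k$ vertical, and $p(x,y):=x$. Open balls in $\R^n$ are denoted by $B(x,r)$ and $B_r:=B(0,r)$, those in $\R^{n+k}$ by $\mathbf B(z,r)$. We set $\mathbf C(a,r,r'):=\{|x-\hat a|<r,\ |y-\tilde a|<r'\}$, $\omega_n:=\Leb^n(B_1)$ and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The letters $c,C$ denote positive constants that may change from line to line.

We identify an integral varifold with its weight $\mu$. Tangential and normal parts are marked by $\top$ and $\perp$. The mean curvature $H$ is defined by
\begin{equation}\label{firstvar}
\int(\dm Y+H\cdot Y)\dd\mu=0
\end{equation}
for compactly supported fields $Y$. It is normal almost everywhere by \cite[5.8]{brakke}. The pointwise tilt is $\tl:=\sum_{i\le n}|e_i^\perp|^2=\dm y$. Horizontal vectors $\xi$ and vertical vectors $\zeta$ satisfy $|\xi^\perp|\le|\xi|\sqrt\tl$ and $|\zeta^\top|\le|\zeta|\sqrt\tl$. We use the following measures on $\R^n$:
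\begin{gather*}
\nu:=p_\#\mu,\qquad m:=\nu-2\Leb^n,\qquad h:=p_\#(|H|^2\mu),\\
T_{ij}:=p_\#(e_i^\perp\cdot e_j^\perp\,\mu)\quad(i,j\le n),\qquad \tau:=\tr T=p_\#(\tl\,\mu).
\end{gather*}
A varifold or flow \emph{has height $\gamma$ over $U$} if it lives in $U\times\R^k$ and is supported in $\{|y|\le\gamma\}$.

Fix a smooth, radial, radially nonincreasing $\beta$ on $\R^n$ with $\{\beta>0\}=B_1$ and $\int\beta=1$. Put $\beta_r:=r^{-n}\beta(\cdot/r)$ and $\theta_r:=\beta_r*\nu$. By Fubini's theorem, for $\varrho>r$,
\begin{equation}\label{average}
\omega_n(\varrho-r)^n\inf_{B(x,\varrho-r)}\theta_r\le\nu(B(x,\varrho))\le\omega_n(\varrho+r)^n\sup_{B(x,\varrho+r)}\theta_r .
\end{equation}
Since $\theta_\varrho(x)$ is an average of mass ratios of balls, bounds for $\theta_r$ on $B(x,\varrho+r)$ also pass to $\theta_\varrho(x)$, up to a factor $1\pm Cr/\varrho$.

\paragraph{Brakke flow.}
A Brakke flow is a family $(\mu_t)$ of Radon measures which for almost every $t$ are integral varifolds, with $H$ locally square integrable in space-time, such that
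\begin{equation}\label{brakke}
\mu_t(\phi)\Big|_{s_1}^{s_2}\le\int_{s_1}^{s_2}\!\!\int\big(\partial_t\phi+H\cdot D\phi-\phi|H|^2\big)\dd\mu_t\dd t
\end{equation}
for all $s_1<s_2$ and all compactly supported $\phi\geq0$ of class $C^1$. A flow can always be continued by the zero measure. Below, $\iint$ includes integration in $t$, and we often omit the index $t$.

Let $\phi$ be $C^2$ and let $\xi$ be a $C^1$ field with $|\xi|\le C\phi$. Adding \eqref{firstvar} with $Y=\xi-D\phi$ and completing the square gives
\begin{equation}\label{master}
\mu_t(\phi)\Big|_{s_1}^{s_2}\le\iint\Big((\partial_t-\dm D)\phi+\dm\xi+\frac{|\xi^\perp|^2}{4\phi}\Big)\dd\mu .
\end{equation}
If $\phi=\phi(x,t)$ has compact support in space-time, \eqref{brakke} also gives
\begin{equation}\label{energy}
\frac12\iint\phi\dd h\le\iint\partial_t\phi\dd\nu+\frac12\iint\frac{|D\phi|^2}{\phi}\dd\tau .
\end{equation}
If the mass over unit balls is uniformly bounded, so is $\iint\mathrm dh$ over unit cubes of space-time. Exponentially decaying test functions are then admissible.

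\paragraph{Known results.}
\begin{lem}[Measure bound and clearing out {\cite[3.7, 6.3]{brakke}}]\label{basic}
A Brakke flow in $\mathbf B(z,2r)$ satisfies $\mu_t(\mathbf B(z,r))\le8\mu_s(\mathbf B(z,2r))$ for $0\le t-s\le r^2/(2n)$. If $z\in\spt\mu_t$ and $s=t-r^2/(8n)$, then $\mu_s(\mathbf B(z,r))\geq cr^n$.
\end{lem}

\begin{thm}[Compactness {\cite[6.4]{allard}, \cite[7.1]{ilmanen}}]\label{compact}
Integral varifolds with locally bounded mass and $\int|H|^2$ subconverge as varifolds to an integral varifold. Brakke flows with locally bounded mass subconverge, as measures at every time, to a Brakke flow.
\end{thm}

For flows of bounded height, the first statement and Fatou's lemma show that $\iint\phi\dd(\tau+h)$ is lower semicontinuous for continuous $\phi\geq0$.

\begin{thm}[End-time regularity {\cite[Thm.\ 1.1 and the comments after it]{st}}]\label{endtime}
There are $\eps_0>0$ and constants $C_j$ with the following property. Let $(\mu_t)_{t\in[t_0-2\varrho^2,t_0]}$ have height $\gamma\le\eps_0\varrho$ over $B(x_0,3\varrho)$. Suppose $x_0\in\spt\nu_{t_0}$ and $\nu_t(B(x_0,r))\le\frac54\omega_nr^n$ for $r\in\{\varrho,3\varrho\}$ and all $t$. Then over $B(x_0,\varrho/2)$ and for $t\in[t_0-\varrho^2/4,t_0)$ the flow is the graph of a smooth solution $u$ of mean curvature flow, with multiplicity one, and $|D^ju|\le C_j\gamma\varrho^{-j}$ for $j\geq1$.
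\end{thm}

In \cite{st} the conclusion is stated for the support. At almost every time the multiplicity is a constant integer because $H$ is normal, and it is one by the mass bound. This extends to all times because $\mu_t(\phi)-C_\phi t$ is nonincreasing.

\section{Spreading of low multiplicity}\label{sec:spread}

We begin with a crude lower bound for the speed. No mass bound is assumed away from the starting ball.

\begin{lem}\label{spread}
For every $\lambda\in(0,1/2]$ there is an $r_\lambda\geq1$ with the following property. Let $q\in\{1,2\}$ and $r\geq r_\lambda$. Consider a flow of height $1$ over the $4r$-neighbourhood of the segment from $x_0$ to $x$. If $\theta_r(x_0,t_0)\le q+1-\lambda$ and $t-t_0\geq r^2+r|x-x_0|$, then $\theta_r(x,t)\le q+\lambda$.
\end{lem}

\begin{proof}
By iteration it suffices to treat $|x-x_0|\le r$ and $t-t_0\in[r^2,2r^2]$. After scaling, $r=1$, $x_0=0$, $t_0=0$, and the height $\gamma$ is as small as we wish.

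We first bound the mass. Given $M\geq1$ put $K:=16(M+2n)$,
\[
\eta:=\min\{\tfrac18+Mt,10\}-|x|^2+\frac{|y|^2}{K\gamma^2},\qquad\phi:=\eta_+^4,\qquad\xi:=K\phi\,x .
\]
We have
\[
K\,D\eta\cdot x^\top\le-2K|x|^2(1-\tl)+\frac{2|x|\sqrt\tl}{\gamma}\le-K|x|^2+\Big(2K|x|^2+\frac1{K\gamma^2}\Big)\tl .
\]
Hence the integrand in \eqref{master} is at most
\[
C_M\eta_+^4+4\eta_+^3\Big(M+2n-K|x|^2+\Big(2K|x|^2-\frac1{K\gamma^2}\Big)\tl\Big).
\]
For small $\gamma$ the coefficient of $\tl$ is negative. The rest of the bracket is nonpositive where $|x|\geq1/4$, and elsewhere $\eta\geq1/16$. So the integrand is at most $C_M\phi$. By Gronwall's lemma,
\[
\nu_t(B_3)\le C_M\nu_0(\bar B_{1/2})\le C_M\quad\text{for }10/M\le t\le2 .
\]
Together with Lemma \ref{basic}, this also bounds the mass over compact subsets of $B_1$ for all $t\in[0,2]$.

Suppose the claim fails along a sequence with $\gamma\to0$. A subsequence converges to a flow in $B_3\times\{0\}$ for $t\in(0,2]$. Since $H$ is normal, at almost every time the limit has $H=0$ and constant integer multiplicity $Q(t)$. In particular the limit is nonincreasing in $t$. For smooth $0\le\psi\le\beta$ with compact support in $B_1$, \eqref{master} gives $\nu_t(\psi)\le q+1-\lambda+C_\psi t$ along the sequence. Hence $Q\le q$. Finally $\theta_1(x,t)\le\theta_1(x,s)+C(t-s)$ for $1/2\le s\le t$ and $|x|\le1$. So $\limsup\theta_1(x,t)\le q$ uniformly for $|x|\le1$ and $t\in[1,2]$, a contradiction.
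\end{proof}

From now on we write $r_0:=r_{1/8}$ and, for height $1$, $\theta:=\theta_{r_0}$. We next look at the flow from far away, scaling space and time by the same factor.

\begin{sett}\label{far}
Let $U\subset\R^n$ be open and convex, let $I$ be a bounded open interval and let $L_j\to\infty$. Let $\mu^j$ be flows of height $1$ over $L_jU$, defined for $t\in L_j\bar I$. We use the coordinates $(X,S)=(x,t)/L_j$ and assume that the images of the measures $L_j^{-n-1}\nu^j_t\dd t$ converge to a Radon measure $\bar\nu$ on $U\times I$.
\end{sett}

\begin{lem}\label{arrival}
In Setting \ref{far}, after passing to a subsequence, there are $r_0$-Lipschitz functions $\Theta_2\le\Theta_1:U\to\bar I$ such that for $q\in\{1,2\}$:
\begin{enumerate}
\item[(a)] On $\{S>\Theta_q\}$ we have $\bar\nu\le q\Leb^{n+1}$, and $\theta^j\le q+\frac18$ on each compact subset for large $j$.
\item[(b)] On $\{S<\Theta_q\}$ we have $\bar\nu\geq(q+1)\Leb^{n+1}$, and $\theta^j>q+\frac78$ on each compact subset for large $j$.
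\item[(c)] Let $\lambda\in(0,1/2]$. If $(X,S)\in U\times\bar I$ is a limit of points at which $\theta^j_{r_\lambda}\le q+1-\lambda$, then $\Theta_q(X)\le S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A_q\subset U\times\bar I$ be a subsequential Kuratowski limit of the sets $\{\theta^j\le q+\frac78\}$. Let $\Theta_q(X)$ be the least $S$ with $(X,S)\in A_q$, or $\sup I$ if there is none. The Lipschitz bound and the statements on $\theta^j$ follow from Lemma \ref{spread}. For each fixed $r$ the functions $\theta_r^j$ converge weakly to $\bar\nu$. So $\bar\nu$ has density at most $q+\frac18$ above the graph of $\Theta_q$ and at least $q+\frac78$ below it.

In the situation of (c), Lemma \ref{spread} bounds the density by $q+\lambda$ in an open forward cone with vertex $(X,S)$. This proves (c). Letting $\lambda\to0$ in (c) gives (b). Every point above the graph is a limit of points with $\theta^j_{r_\lambda}\le q+\frac12$. The corresponding cones give the bound $q+\lambda$ there, and (a) follows.
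\end{proof}

The next inequality trades tilt for transport. Put $g:=1+|y|^2/2$, so that $1\le g\le3/2$ on a flow of height $1$. Let $0\le a<2$ and let $\psi(x,t)\geq0$ be smooth with compact support. Use \eqref{master} with $\phi=\psi g$ and $\xi=a\psi e_1$. The integrand is at most
\[
g\,\partial_t\psi+a\,\partial_1\psi-(1-\tfrac{a^2}4)\psi\,\tl+C|D\psi|\sqrt\tl+C|D^2\psi| .
\]
Young's inequality and $|D\psi|^2\le2\psi\sup|D^2\psi|$ yield
\begin{equation}\label{transport}
c_a\iint\psi\dd\tau\le\iint(g\,\partial_t\psi+a\,\partial_1\psi)\dd\mu+C_a\sup|D^2\psi|\iint_{\spt\psi}\mathrm d\nu .
\end{equation}
In particular, if $L\geq r_0$ and $\theta\le17/8$ on $B_{3L}\times(-2L,2L)$, then \eqref{transport} with $a=0$ and \eqref{energy} give
\begin{equation}\label{dissipation}
\int_{-L}^L(\tau_t+h_t)(B_L)\dd t\le CL^n .
\end{equation}

\begin{lem}\label{three}
In Lemma \ref{arrival} we have $|D\Theta_1|\le7/8$ at almost every $X$ with $\Theta_1(X)=\Theta_2(X)\in I$.
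\end{lem}

\begin{proof}
At almost every such point both functions are differentiable with the same gradient. Move the point to the origin of space-time and suppose the gradient is $e_1/v$ with $0<v<8/7$. Choose $a\in(\frac74v,2)$ and then $\eps>0$ with
\begin{equation}\label{choicea}
b:=a-\tfrac32v-6\eps>\tfrac13(a-v)>0 .
\end{equation}
Write $X=(X_1,X')$ and $s:=X_1-vS$. Let $\zeta$ be smooth and nonincreasing with $\zeta(0)=1$ and $\zeta=0$ on $[\eps,\infty)$. For $0<\delta<\eps$ let $\chi$ increase smoothly from $0$ to $1$ on $[-2\delta,-\delta]$. The function
\[
\psi:=\chi(s)\,\zeta\big(s+\eps(|X'|^2+S^2)\big)
\]
has compact support, on which $|S|\le2$. Therefore
\[
g\,\partial_S\psi+a\,\partial_1\psi\le(a-v)\chi'\zeta-b\,\chi|\zeta'| .
\]
After a sufficiently large dilation of space-time, on $\spt\psi$ the density of $\bar\nu$ is at most $1$ where $s\le-\delta$ and at least $3$ where $s\geq\delta$. We insert $\psi(\cdot/L_j)$ into \eqref{transport}, divide by $L_j^n$ and let $j\to\infty$:
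\[
0\le(a-v)\int\chi'\zeta\dd\Leb^{n+1}-3b\int_{\{s>\delta\}}|\zeta'|\dd\Leb^{n+1}.
\]
As $\delta\to0$ both integrals tend to $\int\zeta(\eps(|X'|^2+S^2))\dd X'\dd S>0$. This contradicts \eqref{choicea}.
\end{proof}

\section{Mass excess and tilt excess}\label{sec:excess}

This section concerns a single varifold near a double plane. The measure $m$ has no sign, because the sheets may have holes. We show that $m$ nevertheless dominates $\tau$ on average.

To reach scales below the height we make $y$ periodic. Let $\mathcal V$ be the class of integral varifolds in $B_1\times(\R^k/\mathbb Z^k)$ with $H\in L^2$. Let $B(x,r)\subset B_1$ with $r$ \emph{dyadic}, that is a power of $2$. The \emph{magnification} of $\mu\in\mathcal V$ on this ball is obtained by dilating it to $B_1$ and then pushing forward to $B_1\times(\R^k/\mathbb Z^k)$. It lies in $\mathcal V$. The measures $\nu$ and $T$ transform with the factor $r^{-n}$, and $h$ with a factor at most $r^{2-n}$. The same construction applies, for any radius, to varifolds of bounded height.

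\begin{defn}
We call $\mu$ \emph{double on $B(x,r)$} if $\nu(B(x,r))\le2^{n+2}\omega_nr^n$ and $|\theta_{r/2}(x)-2|\le1/2$.
\end{defn}

If $\mu_j\in\mathcal V$ are double on $B_1$ and $(\tau_j+h_j)(B_1)\to0$, then
\begin{equation}\label{quant}
\nu_j\to2\Leb^n\quad\text{on }B_1 .
\end{equation}
Indeed, any limit is integral and stationary with horizontal tangent planes. Its projection has integer density by the area formula, and this density is constant by \eqref{firstvar}. Consequently, if $\mu$ is double on $B_1$ and $(\tau+h)(B_1)$ is small enough depending on $\delta$, then $\mu$ is double on all balls in $B_{1-\delta}$ of radius at least $\delta$.

\begin{lem}\label{whitney}
There is an $\ell_*>0$ with the following property. Let $0<\ell\le\ell_*$ and let $\mu\in\mathcal V$ be double on $B_1$ with $\varepsilon:=(\tau+h)(B_1)\le\ell_*\ell$. Then there are an open set $\Omega$, balls $B^i\subset B_{7/8}$ of bounded overlap with dyadic radii $\rho_i$, and functions $\psi_i\geq0$ supported in $\frac14B^i$ with $|D\psi_i|\le C/\rho_i$ and $\sum\psi_i=1_\Omega$ on $B_{3/4}$, such that
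\begin{enumerate}
\item[(a)] $\sum\rho_i^n\le C\varepsilon/\ell$, the varifold is double on $B^i$, and $(\tau+h)(B^i)\le C\ell\rho_i^n$;
\item[(b)] $\tau/(2n)\le m\le\tau$ on $B_{3/4}\setminus\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be the set of $x\in\R^n$ with $(\tau+h)(B(x,r)\cap B_1)>\ell r^n$ for some $r>0$. Then $\Leb^n(\Omega)\le C\varepsilon/\ell$. Take a Whitney covering of $\Omega$ by balls, with its partition of unity \cite[Ch.\ I, \S3]{stein}, and keep the balls that meet $B_{3/4}$. They are small if $\ell_*$ is small.

For $x\in B_{7/8}\setminus\Omega$, the consequence of \eqref{quant} and induction show that $\mu$ is double on $B(x,r)$ for all dyadic $r\le1/16$. Each $B^i$ lies in such a ball $B(x,r/2)$ with $r\le C\rho_i$. One more application of \eqref{quant} gives (a).

On $B_{3/4}\setminus\Omega$ the measure $\nu$ has bounded upper density, so it is absolutely continuous, with density in $[3/2,5/2]$. Let $J$ be the tangential Jacobian of $p$. By the area formula $\nu=N\Leb^n+p_\#((1-J)\mu)$ with $N$ integer valued, and $\tl/(2n)\le1-J\le\tl$. The last measure thus has density at most $\ell/\omega_n<1/2$. So $N=2$, and (b) follows.
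\end{proof}

Taking $\ell=\ell_*$ we obtain, for every $\mu\in\mathcal V$ which is double on $B_1$,
\begin{equation}\label{absolute}
|m|(B_{3/4})\le C(\tau+h)(B_1);
\end{equation}
the inequality is trivial if the right side is not small. Estimates of this kind are familiar from multivalued Lipschitz approximation \cite[5.4]{brakke}.

\begin{defn}
Let $\mathcal M$ be the set of all weak limits on $B_1$ of $\varepsilon_j^{-1}(T_j,m_j)$, where $\mu_j\in\mathcal V$ is double on $B_1$, $\varepsilon_j\to0$, $\tau_j(B_1)\le\varepsilon_j$ and $h_j(B_1)/\varepsilon_j\to0$. For $(T,m)\in\mathcal M$ we again write $\tau=\tr T$.
\end{defn}

\begin{prop}\label{positive}
There is a $c_n>0$ such that $m\geq c_n\tau$ for all $(T,m)\in\mathcal M$.
\end{prop}

\begin{proof}
\emph{Step 1: preparations.} Applying \eqref{absolute} on small balls gives $|m|\le C\tau$ on $\mathcal M$. For horizontal fields, \eqref{firstvar} reads
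\begin{equation}\label{stress}
\Div(T_j-m_j\operatorname{Id})=f_j,\qquad\|f_j\|\le C\sqrt{h_j(B_1)\tau_j(B_1)}=o(\varepsilon_j).
\end{equation}
The set $\mathcal M$ is weakly closed. It is also closed under dilating a dyadic ball $B\subset\subset B_1$ to $B_1$ and dividing by $\tau(\bar B)$.

Let $\mathcal P$ be the set of constant pairs $P=(\bar T,\bar m)$ with $\tr\bar T=1$ such that $P\tau\in\mathcal M$ for some measure $\tau$ with $\tau(\bar B_{1/2})\geq8^{-n}$. This set is compact. For $(T,m)\in\mathcal M$, at $\tau$-almost every $x$ there are arbitrarily small dyadic $r$ with $\tau(\bar B(x,r))\le8^n\tau(\bar B(x,r/2))$. Blowing up at Lebesgue points shows that the density of $(T,m)$ with respect to $\tau$ lies in $\mathcal P$ almost everywhere. So we have to bound $\bar m$ from below on $\mathcal P$.

We will use the following principle.
\begin{enumerate}
\item[($*$)] Let $G$ be convex and positively $1$-homogeneous with $G\le0$ on $\mathcal P$, and let $\eps>0$. For all sufficiently small $\ell$ we have $G(T(\psi),m(\psi))\le\eps\ell$ whenever $\mu$ is double on $B_1$, $\tau(B_1)\le\ell$, $h(B_1)\le\ell^2$, and $\psi\geq0$ is $1$-Lipschitz and supported in $\bar B_{1/2}$.
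\end{enumerate}
Indeed, a sequence of counterexamples divided by $\ell$ subconverges to an element of $\mathcal M$, where Jensen's inequality gives a contradiction.

Fix $\chi\in C_c^\infty(B_{3/4},[0,1])$ with $\chi=1$ on $\bar B_{1/2}$. We will apply Lemma \ref{whitney}, with fixed $\ell$, to a sequence $\mu_j$ realising some $P\tau$. Then $\sup_i\rho_i\to0$. So the magnifications on the balls $B^i$ have $\tau(B_1)\le C\ell$ and $h(B_1)\to0$ uniformly in $i$, and the magnified functions $\chi\psi_i$ are $C$-Lipschitz.

\emph{Step 2: degenerate tilt.} We argue by induction on $n$. Put $c':=\min\{c_{n-1},1/(2n)\}$, with $c_0:=1$. We claim that for some $K\geq1$
\begin{equation}\label{degenerate}
\bar m\geq c'/2-K\bar T(e,e)\quad\text{for all }P\in\mathcal P\text{ and unit vectors }e\in\R^n .
\end{equation}
Let $\eps>0$ and let $\psi\geq0$ be $1$-Lipschitz and supported in $\bar B_{1/4}$. First let $\mu$ be stationary and double on $B_1$, with $\tau(B_1)\le\ell$ and $T(e,e)=0$. By \eqref{firstvar} it is invariant in the direction $e$, so it is locally the product of a line with a stationary integral $(n-1)$-varifold. For small $\ell$ the latter is double on the ball of radius $1/2$, by \eqref{quant}. Principle ($*$) in dimension $n-1$ gives $m(\psi)\geq c'\tau(\psi)-\eps\ell$ for all small $\ell$. For $n=1$ this is trivial, as then $\tau=m=0$.

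Fix such an $\ell$. By compactness there is a $K'$ such that every $\mu$ which is double on $B_1$, with $\tau(B_1)\le\ell$ and $h(B_1)\le1/K'$, satisfies
\[
m(\psi)\geq c'\tau(\psi)-2\eps\ell-K'\,T(e,e)(B_1).
\]
Now let $\mu_j$ realise $P\tau$. We use Lemma \ref{whitney} at a level which is a small multiple of $\ell$, apply the last inequality to each $\chi\psi_i$, sum, and add Lemma \ref{whitney}(b). This gives
\[
m_j(\chi)\geq c'\tau_j(\chi)-C\eps\varepsilon_j-CK'\,T_j(e,e)(B_{7/8}).
\]
Divide by $\varepsilon_j$ and let $j\to\infty$. As $8^{-n}\le\tau(\chi)$ and $\tau(B_1)\le1$, a small $\eps$ yields \eqref{degenerate}.

\emph{Step 3: an extremal pair.} Put $\delta:=c'/(8K)$ and suppose that $\bar m<\delta/2$ somewhere on $\mathcal P$. Let
\[
\mathcal P':=\mathcal P\cup\{(\bar T,\bar m):\bar T\geq0,\ \tr\bar T=1,\ 1/(2n)\le\bar m\le1\}.
\]
Choose $\kappa>0$ with $\kappa|P|^2\le\delta/2$ on $\mathcal P'$, and let $P_0=(T_0,m_0)$ minimise $\bar m-\kappa|P|^2$ on $\mathcal P'$. Then $m_0<\delta\le1/(4n)$, so $P_0\in\mathcal P$. By \eqref{degenerate} the matrix $S_0:=T_0-m_0\operatorname{Id}$ is positive definite. Let $\mu_j$ realise $P_0\tau$. By \eqref{stress} we have $S_0D\tau=0$, so $\tau=a\Leb^n$ with $a>0$. Put
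\[
\tau_j':=\tau_j/\varepsilon_j,\qquad Y_j:=\varepsilon_j^{-1}(T_j,m_j)-P_0\tau_j',
\]
so that $Y_j\to0$ weakly.

Minimality means $\kappa|P-P_0|^2\le\mathsf L(P-P_0)$ on $\mathcal P'$ for a linear function $\mathsf L$. Hence for $\eta\in(0,1)$ the function
\[
G(E):=|E-\tau P_0|-\eta\tau-(\kappa\eta)^{-1}\mathsf L(E-\tau P_0),\qquad E=(T,m),\quad\tau=\tr T,
\]
is nonpositive on $\mathcal P'$. Choose $\ell$ by ($*$) with $\eps=\eta$, and apply Lemma \ref{whitney} as before. Off $\Omega$ the density of $(T_j,m_j)$ with respect to $\tau_j$ lies in $\mathcal P'$. When we sum, the terms with $\mathsf L$ add up to $(\kappa\eta)^{-1}\mathsf L(Y_j(\chi))\to0$. So for large $j$
\begin{equation}\label{almostconst}
\int_{\R^n\setminus\Omega}\chi\dd|Y_j|+\sum_i|Y_j(\chi\psi_i)|\le C\eta .
\end{equation}
Here and below $C$ is independent of $\eta$.

\emph{Step 4: no concentration.} By \eqref{stress},
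\[
S_0D(\chi\tau_j')=-\Div(\chi\tilde Y_j)+g_j ,
\]
where $\tilde Y_j$ is a fixed linear function of $Y_j$, and the $g_j$ are uniformly bounded measures in $\bar B_{3/4}$ converging weakly to $aS_0D\chi$. Applying $\Delta^{-1}\Div S_0^{-1}$ we get
\[
\chi\tau_j'=\mathcal K(\chi Y_j)+w_j .
\]
Here $\mathcal K$ is a fixed Fourier multiplier, homogeneous of degree zero and smooth off the origin. Moreover $w_j\to a\chi$ in $L^1_{\mathrm{loc}}$, because the kernel of $\Delta^{-1}\Div$ is locally integrable.

By \eqref{almostconst} we can write $\chi Y_j$ as a measure of norm at most $C\eta$ plus finitely many measures $b_i$, where $b_i$ has mean zero and is supported in $B^i$. By \eqref{absolute} we can arrange $\sum\|b_i\|\le C$. Let $\Omega^*$ be the union of the balls $B^i$, each enlarged by the factor $2/\eta$. Then $\Leb^n(\Omega^*)\to0$ as $j\to\infty$, and by cancellation
\[
\sum_i\int_{\R^n\setminus\Omega^*}|\mathcal Kb_i|\le C\eta .
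\]
The remaining measure is handled by the weak $(1,1)$ estimate for $\mathcal K$ \cite[Ch.\ I, \S5]{stein}. Thus, for small $\eta$ and large $j$, the Lebesgue density of $\tau_j'$ is at least $a/2$ on a subset of $B_{1/2}\setminus\Omega$ of measure at least $\Leb^n(B_{1/2})/2$.

On this set Lemma \ref{whitney}(b) and $m_0\le1/(4n)$ give $|Y_j|\geq\tau_j'/(4n)$. This contradicts \eqref{almostconst} for small $\eta$. So we may take $c_n=\delta/2$.
\end{proof}

In a slab the tilt is automatically small on large balls, unless the curvature is large. This gives the form of the result that we need.

\begin{cor}\label{slab}
There are $R\geq2r_0$ and $C<\infty$ with the following property. Let $\mu$ be an integral varifold of height $1$ over $B(x,5R)$ with $H\in L^2$ and $\theta\le17/8$ on $B(x,4R)$.
\begin{enumerate}
\item[(a)] If $\theta(x)\geq7/4$, then $|m|(B(x,r_0))\le C(\tau+h)(B(x,2r_0))$.
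\item[(b)] If $\theta\geq7/4$ on $B(x,4R)$, then with $\eps_n:=c_n/(2\cdot4^n\omega_n)$
\[
\beta_R*(m-c_n\tau)(x)\geq-R^{-n}(\eps_n\tau+Ch)(B(x,4R)).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from \eqref{average} and \eqref{absolute}. For (b), note that for each $\eps>0$ there are $\ell$ and $C$ such that
\[
m(\beta_{1/2})\geq c_n\tau(\beta_{1/2})-\eps\tau(B_1)-Ch(B_1)
\]
whenever $\mu\in\mathcal V$ is double on $B_1$ and $\tau(B_1)\le\ell$. Indeed, counterexamples with $\ell\to0$ and $C\to\infty$ satisfy $h(B_1)=o(\tau(B_1))$ by \eqref{absolute}, and so contradict Proposition \ref{positive}.

For large $R$ our varifold is double on $B(x,2R)$. Hence (b) holds if $\tau(B(x,2R))\le\ell(2R)^n$. Testing \eqref{firstvar} with $\psi(x)^2y$ for a cut-off $\psi$ gives
\[
\tau(B(x,2R))\le CR^{n-2}+CR^{n/2}h(B(x,3R))^{1/2}.
\]
Fix $R$ large. In the remaining case $h(B(x,3R))\geq c$, and (b) is trivial for large $C$.
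\end{proof}

\section{Ahead of a front}\label{sec:ahead}

Since the mass excess controls the tilt, tilt cannot spread quickly into a region of two sheets. We first express this by a weighted estimate. We then apply it to translators and to slow fronts. For a function $\chi\geq0$ on space-time put
\[
\chi^\sharp(x,t):=\sup_{B(x,10R)}\big(|\partial_t\chi|+|D\chi|+|D\chi|^2/\chi\big)(\cdot,t).
\]

\begin{lem}\label{decay}
For every $A<\infty$ and all sufficiently small $\kappa>0$ there is a $C$ with the following property. Let $\Theta\in C^1(\R^n)$ with $|D\Theta|\le A$, let $\eps\in(0,1]$ and $d_0\in\{-\infty,0\}$. Put
\[
d:=\Theta(x)-t,\qquad w:=\frac{e^{\kappa d}}{1+\eps e^{\kappa d}},\qquad w':=\frac{\partial w}{\partial d}=\frac{\kappa e^{\kappa d}}{(1+\eps e^{\kappa d})^2}.
\]
Let $\chi\geq0$ be smooth, and either compactly supported or such that $\chi$ and $\chi^\sharp$ decay exponentially. Consider a flow of height $1$ which, on the $30R$-neighbourhood of $\spt\chi$, satisfies $\theta\le17/8$, and $\theta\geq7/4$ where $d\geq d_0$. Then
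\[
\iint\chi w'\dd(\tau+h)\le C\iint\chi^\sharp w\dd(\tau+h)+C\iint_{\{d\le d_0+4AR\}}(\chi+\chi^\sharp)w\dd x .
\]
\end{lem}

\begin{proof}
Put $\phi:=\chi w$ and $\omega:=\chi w'$, and let $\mathcal E$ denote any constant multiple of the right side. The constants $C$ in this proof do not depend on $\kappa$. We have $w'\le\kappa w$ and $|w''|\le\kappa w'$. In \eqref{energy} we may replace $\nu$ by $m$, since $\iint\partial_t\phi\dd x=0$. This gives
\[
\iint\omega\dd m+\frac12\iint\phi\dd h\le A^2\kappa\iint\omega\dd\tau+\iint|\partial_t\chi|\,w\dd|m|+\mathcal E .
\]
On $B(x,5R)$ the function $w$ is comparable to $w(x)$, and $\omega$ differs from $\omega(x)$ by at most $C(\kappa\omega+\chi^\sharp w)(x)$.

We integrate Corollary \ref{slab} over the centres $x$. At centres with $d\le d_0+4AR$ we use instead that $|m|$ and $\tau$ are bounded on $B(x,4R)$. By part (a), the term with $|m|$ is at most $\mathcal E$. Also by (a), replacing $\omega$ by $\beta_R*\omega$ in $\iint\omega\dd m$ costs at most $C\kappa\iint\omega\dd(\tau+h)+\mathcal E$. Part (b), multiplied by $\omega(x)$, then gives
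\[
\iint\omega\dd m\geq\Big(\frac{c_n}2-C\kappa\Big)\iint\omega\dd\tau-C\iint\omega\dd h-\mathcal E .
\]
As $\omega\le\kappa\phi$, the claim follows for small $\kappa$.
\end{proof}

The number $\pi/3$ enters in the next lemma.

\begin{lem}\label{translator}
For $0<v<\pi/3$ there are $C,M<\infty$ with the following property. Let $\mu$ be an integral varifold of height $1$ over $\R^n$ with $H=ve_1^\perp$ and $\theta\le17/8$. Then either $\theta\le9/8$ everywhere or $\theta\geq15/8$ everywhere. In the second case, for all $l\geq1$,
\begin{equation}\label{shift}
\tau(\bar B_1)\le Ce^{vl/2}\tau(\Gamma_l)+Ce^{-l},\qquad\Gamma_l:=\{x_1>l,\ |x|<Ml\}.
\end{equation}
\end{lem}

\begin{proof}
Translating $\mu$ by $vte_1$ gives a Brakke flow. Suppose $\theta<15/8$ at one point and $\theta>9/8$ at another. Apply Lemma \ref{arrival} to this flow, with any $L_j\to\infty$ and large $U$ and $I$. The two points force $\Theta_1(0)=0$. Looking near $(X,S)=(0,\pm1/v)$, we see that the blow-down of $\nu$ has density at most $1$ on $B(-e_1,\varrho)$ and at least $2$ on $B(e_1,\varrho)$, for some small $\varrho>0$.

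Write $r=|y|$ and $e_r=y/r$, and consider the smooth field
\[
Y:=\cos(vr)\,e_1-\sin(vr)\,e_r .
\]
Then
\begin{align*}
\dm Y&=-v\sin(vr)\,e_r^\top\!\cdot e_1^\top-v\cos(vr)|e_r^\top|^2-\frac{\sin(vr)}r\big(\tl-|e_r^\top|^2\big),\\
H\cdot Y&=-v\sin(vr)\,e_r^\perp\!\cdot e_1^\perp+v\cos(vr)|e_1^\perp|^2 .
\end{align*}
The first terms cancel because $e_r\cdot e_1=0$. Since $\sin(vr)\geq vr\cos(vr)$,
\[
\dm Y+H\cdot Y\le v\cos(vr)\big(|e_1^\perp|^2-\tl\big)\le0 .
\]
Let $\psi\geq0$ be compactly supported with $\partial_1\psi=\beta_\varrho(\cdot+e_1)-\beta_\varrho(\cdot-e_1)$, and put $\psi_j:=\psi(\cdot/L_j)$. Testing \eqref{firstvar} with $\psi_jY$ yields
\[
0\le\int\partial_1\psi_j\cos(vr)\dd\mu+C\int|D\psi_j|\sqrt\tl\dd\mu .
\]
By \eqref{dissipation} we have $\tau(B_{2L_j})\le CL_j^{n-1}$, so the last term is $O(L_j^{n-3/2})$. Dividing by $L_j^{n-1}$ we obtain $0\le1-2\cos v$ in the limit. This contradicts $v<\pi/3$.

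In the second case we use Lemma \ref{decay} with $\Theta=x_1/v$, $d_0=-\infty$, a fixed small $\kappa\le v^2/2$, $\eps=e^{-\kappa l/v}$ and $\chi=e^{-\sigma\langle x-vte_1\rangle-\sigma\langle t\rangle}$. Here $\chi^\sharp\le C\sigma\chi$, and in the moving coordinates the time integrals factor out. On $\{x_1\le l\}$ we have $\kappa w\le2w'$, so for small $\sigma$ this part of the right side is absorbed. Elsewhere $w\le e^{vl/2}$. As $h\le v^2\tau$, we obtain
\[
\tau(\bar B_1)\le Ce^{vl/2}\int_{\{x_1>l\}}e^{-\sigma|x|}\dd\tau .
\]
For large $M$ the region $\{|x|\geq Ml\}$ contributes at most $Ce^{-l}$.
\end{proof}

Next we extract from a slow front an eternal flow which comes from two planes. For a set $\Pi\subset\{|y|\le1\}$ of one or two points put $F_\Pi(y):=\prod_{y'\in\Pi}|y-y'|^2$. On $\{|y|\le1\}$ this function is comparable to $\dist(y,\Pi)^2$, and $|DF_\Pi|\le C\sqrt{F_\Pi}$.

\begin{prop}\label{eternal}
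In Lemma \ref{arrival}, suppose $\Theta_1$ is not $3/\pi$-Lipschitz. Then there are a flow of height $1$ on $\R^n\times\R$, an $r_0$-Lipschitz function $\Theta:\R^n\to\R$, a set $\Pi$ as above and constants $\varsigma>3/\pi$, $\kappa_1>0$, $C_0<\infty$ such that
\begin{enumerate}
\item[(a)] $\theta\le17/8$ everywhere, $\theta\geq15/8$ for $t\le\Theta(x)$, and $\theta\le9/8$ for $t\geq\Theta(x)+C_0$;
\item[(b)] $\Theta(0)=0$ and $\Theta(re_1)\geq\varsigma r$ for all $r\geq0$;
\item[(c)] $\dist(y,\Pi)\le C_0(1+|x|)\,e^{-\kappa_1(\Theta(x)-t)}$ for all $(x,y)\in\spt\mu_t$.
\end{enumerate}
\end{prop}

\begin{proof}
The set where $|D\Theta_1|>3/\pi$ has positive measure, and $\Theta_1\in I$ almost everywhere on it. Since $7/8<3/\pi$, Lemma \ref{three} gives a point of this set with $\Theta_2<\Theta_1$. After a translation and a rotation, this point is $0$, $\Theta_1(0)=0$ and $D\Theta_1(0)=\varsigma'e_1$ with $\varsigma'>\varsigma>3/\pi$.

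Choose $\rho>0$ so small that $|\Theta_1-\varsigma'X_1|\le(\varsigma'-\varsigma)\rho/8$ on $[-\rho,\rho]^n$, and that the window
\[
W:=B_{4n\rho}\times(-8nr_0\rho,8nr_0\rho)
\]
is compactly contained in $(U\times I)\cap\{S>\Theta_2\}$. For large $j$ we then have $\theta^j\le17/8$ on $L_jW$. Put $L:=\rho L_j$.

Let $t_j(x)$ be the first time in $L_jW$ with $\theta^j(x,t)\le15/8$. By Lemma \ref{spread},
\[
t_j(x')\le t_j(x)+r_0^2+r_0|x-x'| .
\]
So there are smooth $r_0$-Lipschitz functions $\Theta^j$ on $\R^n$, at bounded distance from $t_j$, for which (a) holds on $L_jW$ with a fixed $C_0$. By Lemma \ref{arrival}, $L_j^{-1}\Theta^j(L_j\,\cdot)\to\Theta_1$ uniformly on $B_{4n\rho}$.

Apply Lemma \ref{decay} with $\Theta^j$, $d_0=0$, $\eps=1/L$, and a cut-off $\chi$ which equals $1$ on $\frac12L_jW$, is supported in $\frac34L_jW$ and satisfies $\chi^\sharp\le C/L$. Then $\chi^\sharp w\le C$. By \eqref{dissipation} and a covering,
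\[
\iint_{\frac12L_jW}w'\dd(\tau+h)\le CL^n .
\]
The maximal inequality shows that for all $x$ outside a set of measure $CL^n/M$
\begin{equation}\label{goodpoint}
\iint_{\frac12L_jW\cap(B(x,r)\times\R)}w'\dd(\tau+h)\le Mr^n\quad\text{for all }r>0 .
\end{equation}

Consider $f:=\Theta^j-\varsigma x_1$ on a segment through $[-L,L]^n$ parallel to $e_1$. The function $s\mapsto\min_{[s,L]}f$ is Lipschitz, is locally constant where it is less than $f$, and increases by at least $(\varsigma'-\varsigma)L/2$ on $[-L,0]$. So it equals $f$ on a subset of $[-L,0]$ of measure at least $cL$. Hence for a large fixed $M$ there is an $x_j\in[-L,L]^n$ which satisfies \eqref{goodpoint} and
\[
\Theta^j(x_j+re_1)\geq\Theta^j(x_j)+\varsigma r\quad\text{for }0\le r\le L .
\]
We move $(x_j,\Theta^j(x_j))$ to the origin and pass to a limit. It satisfies (a), (b) and
\begin{equation}\label{expdecay}
\iint_{B_r\times\R}e^{\kappa(\Theta-t)}\dd(\tau+h)\le Cr^n\quad\text{for all }r>0 .
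\end{equation}

By \eqref{expdecay} there are times $t_i\to-\infty$ at which $(\tau+h)(B_i)\to0$. A subsequence of $\mu_{t_i}$ converges to a stationary integral varifold with horizontal tangent planes, that is, to a sum of horizontal planes. By (a) their total multiplicity is two. Let $\Pi$ be the set of their heights.

Use \eqref{brakke} on $[t_i,t]$ with $\phi=\psi F_\Pi$, where $\psi$ cuts off between $B(x,1)$ and $B(x,2)$. Letting $i\to\infty$ and using H\"older's inequality on unit time intervals, we get
\[
\int_{B(x,1)\times\R^k}F_\Pi\dd\mu_t\le C\int_{-\infty}^t\!\int_{B(x,2)\times\R^k}|H|\dd\mu_s\dd s\le C(1+|x|)^{n/2}e^{-\kappa(\Theta(x)-t)/2}.
\]
If $(x,y)\in\spt\mu_t$ and $\delta=\dist(y,\Pi)>0$, Lemma \ref{basic} bounds the left side from below by $c\delta^{n+2}$ at the time $t-\delta^2/(32n)$. This proves (c).
\end{proof}

\section{Speed of a front}\label{sec:front}

We now use the area with weight $e^{v(x_1-vt)}$. Its dissipation measures the failure to translate with speed $v$. By Lemma \ref{translator} a front cannot translate with a speed below $\pi/3$, so wherever there is a front there is dissipation. The next estimate says that this dissipation has to be paid for from far ahead.

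\begin{prop}\label{weighted}
For $0<v<\pi/3$ and $\Pi$ as above there are $\sigma>0$ and $K,C<\infty$ with the following property. Consider a flow of height $1$ on $\R^n\times\R$ with $\theta\le17/8$, and put $Z_t:=\{\theta(\cdot,t)<7/4\}$ and $s:=x_1-vt$. Let $\ell\in\R$ and let $\vartheta$ be smooth with $0\le\vartheta'\le v$, $\vartheta(s)=vs$ for $s\le\ell$, and $\vartheta'(s)=0$ for $s\geq\ell+1$. Put
\[
\Psi:=\vartheta(s)-\sigma\langle(x,t)\rangle,\qquad\phi:=e^\Psi,
\]
\[
\mathcal Z:=\int_{Z_t}\phi\dd x,\qquad\mathcal J:=\int_{\{s\geq\ell-K\}}\phi F_\Pi\dd\mu_t+\int_{Z_t\cap\{s\geq\ell-K\}}\phi\dd x .
\]
Then $\int_\R\mathcal Z\dd t\le C\int_\R\mathcal J\dd t$.
\end{prop}

\begin{proof}
We will choose constants in the order $\eta,l,K,\sigma$, with $\sigma\le\min\{v/2,1/K\}$. Unless indicated, $C$ depends on none of them. Write $F:=F_\Pi$ and
\begin{gather*}
V:=H-ve_1^\perp,\qquad W:=H-(D\Psi)^\perp,\\
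\mathcal D:=\int\phi|V|^2\dd\mu,\qquad\mathcal T:=\int\phi\dd\tau,\qquad\mathcal F:=\int\phi F\dd\mu .
\end{gather*}
Then
\begin{equation}\label{VW}
|W-V|\le\big(\sigma+2\cdot1_{\{s\geq\ell\}}\big)\sqrt\tl ,
\end{equation}
and \eqref{firstvar} applied to $\phi Y$ reads
\begin{equation}\label{weightedvar}
\int\phi\,(\dm Y+D\Psi\cdot Y+W\cdot Y)\dd\mu=0 .
\end{equation}
In Steps 1 and 2 we fix a time at which $\mu_t$ is integral and $\mathcal D<\infty$.

\emph{Step 1: tilt near the two planes.} Taking $Y=Fe_1$ and using $\partial_1\Psi\geq v/2$ on $\{s\le\ell\}$ gives
\begin{equation}\label{hardy}
\mathcal F\le C(\mathcal T+\mathcal D+\mathcal J).
\end{equation}
Choose $\rho_0\in(0,1)$ and a smooth vertical field $b(y)$ with $b=y-y'$ for $|y-y'|<\rho_0$, $y'\in\Pi$. Put $N:=\{\dist(y,\Pi)\geq\rho_0\}$ and $\mathcal T_N:=\int_N\phi\,\tl\dd\mu$. Then $|b|\le C\sqrt F$, $\dm b\geq\tl-C\tl1_N$ and $\tl1_N\le CF$. Taking $Y=b$ gives
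\[
\mathcal T\le C\mathcal T_N+C\sqrt{\mathcal F}\big(\sqrt{\mathcal D}+\sigma\sqrt{\mathcal T}\big)+C\sqrt{\mathcal J\mathcal T}.
\]
With \eqref{hardy} and small $\sigma$ this becomes
\begin{equation}\label{tiltN}
\mathcal T\le C(\mathcal T_N+\mathcal D+\mathcal J).
\end{equation}
Similarly, taking $Y=\zeta(s)^2b$, where $\zeta$ rises from $0$ to $1$ on $[\ell-1,\ell]$, gives
\begin{equation}\label{tiltfar}
\int_{\{s\geq\ell\}}\phi\dd\tau\le C\big(\mathcal J+\sqrt{\mathcal J\mathcal D}\big).
\end{equation}

\emph{Step 2: comparison with translators.} Given $\eta>0$, choose $l\geq1$ so large that the last term in \eqref{shift} is less than $\eta$ and that $l^ne^{-vl/2}\le\eta$. Abbreviate $D(x,r):=\int_{B(x,r)\times\R^k}|V|^2\dd\mu$. There is a $K\geq Ml+2+2/v$ such that $D(x,K)\le1/K$ implies
\begin{equation}\label{alternative}
\begin{aligned}
&x+(2/v)e_1\in Z_t&&\text{if }x\in Z_t,\\
&\tau(B(x,1))\le\eta+Ce^{vl/2}\tau(x+\Gamma_l)&&\text{if }x\notin Z_t .
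\end{aligned}
\end{equation}
Otherwise Theorem \ref{compact} would produce a translator violating Lemma \ref{translator}.

On $\{s\le\ell-K\}$ we have $\phi(x)\le e^{-1}\phi(x+(2/v)e_1)$. So the first line of \eqref{alternative} gives $\mathcal Z\le e^{-1}\mathcal Z+C_K\mathcal D+\mathcal J$, that is
\begin{equation}\label{Zbound}
\mathcal Z\le C_K(\mathcal D+\mathcal J).
\end{equation}

Next we estimate $\mathcal T_N$. Put $F(x,2):=\int_{B(x,2)\times\R^k}F\dd\mu$. We claim that there is a $c_F>0$ such that
\begin{equation}\label{tentacle}
F(x,2)\le c_F\quad\text{implies}\quad\mu\big(N\cap p^{-1}B(x,1)\big)\le CD(x,2).
\end{equation}
Indeed, for small $c_F$ each point $z$ of this set has
\[
\mu(\mathbf B(z,\rho_0/2))<e^{-2}\omega_n(\rho_0/2)^n .
\]
If $z$ has density at least one, the monotonicity formula \cite[5.1(3)]{allard} provides a closed ball $\mathbf B$ about $z$, of radius at most $\rho_0/2$, with $\int_{\mathbf B}|H|\dd\mu>3\mu(\mathbf B)$. As $|H|\le|V|+2$, it follows that $\int_{\mathbf B}|V|^2\dd\mu\geq\mu(\mathbf B)$. Besicovitch's covering theorem gives \eqref{tentacle}.

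Combining \eqref{alternative}, \eqref{tentacle} and the trivial bound $\tau(B(x,1))\le C$, we find for every $x$
\[
\int_{N\cap p^{-1}B(x,1)}\tl\dd\mu\le C\eta F(x,2)+Ce^{vl/2}\tau(x+\Gamma_l)+CK\,D(x,K)+C1_{Z_t}(x).
\]
We multiply by $\phi(x)$ and integrate over $\{s\le\ell-K+1\}$. There $\phi(x)\le Ce^{-vl}\phi(x')$ for $x'\in x+\Gamma_l$, and $\Leb^n(\Gamma_l)\le Cl^n$. On $\{s\geq\ell-K\}$ we use $\tl1_N\le CF$. The result is
\[
\mathcal T_N\le C\eta(\mathcal F+\mathcal T)+C_K(\mathcal D+\mathcal Z+\mathcal J).
\]
Fix $\eta$ small, and with it $l$ and $K$. Then \eqref{hardy}, \eqref{tiltN} and \eqref{Zbound} give
\begin{equation}\label{static}
\mathcal T+\mathcal Z\le C(\mathcal D+\mathcal J).
\end{equation}
From now on $C$ may depend on $K$, but not on $\sigma$.

\emph{Step 3: integration in time.} Inequality \eqref{brakke} says $0\le\iint\phi(\partial_t\Psi-H\cdot W)\dd\mu$. Adding \eqref{weightedvar} with $Y=ve_1$ we get
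\[
\iint\phi\,V\cdot W\dd\mu\le\iint\phi\,(\partial_t\Psi+v\partial_1\Psi)\dd\nu .
\]
The integrand on the right is $\partial_t\phi+v\partial_1\phi$, so we may replace $\nu$ by $m$. Moreover $|\partial_t\Psi+v\partial_1\Psi|\le3\sigma$. By Corollary \ref{slab}(a) and $|H|^2\le2|V|^2+2v^2\tl$,
\[
\int\phi\dd|m|\le C(\mathcal T+\mathcal D+\mathcal Z).
\]
Finally $2V\cdot W\geq|V|^2-|W-V|^2$. Using \eqref{VW}, \eqref{tiltfar} and \eqref{static} we arrive at
\[
\int_\R\mathcal D\dd t\le C\sigma\int_\R\mathcal D\dd t+C\int_\R\big(\mathcal J+\sqrt{\mathcal J\mathcal D}\big)\dd t .
\]
All these integrals are finite. For small $\sigma$ we conclude $\int\mathcal D\dd t\le C\int\mathcal J\dd t$, and \eqref{static} finishes the proof.
\end{proof}

The weight grows ahead of the front at the rate $v$, whereas $F_\Pi$ will be seen to decay at the rate $2v$. This gives the sharp speed.

\begin{thm}\label{lipschitz}
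The function $\Theta_1$ of Lemma \ref{arrival} is $3/\pi$-Lipschitz.
\end{thm}

\begin{proof}
Suppose not, and consider the flow of Proposition \ref{eternal}. By (b), a blow-down of $\Theta$ has Lipschitz constant greater than $3/\pi$. So at some point it is differentiable, after a rotation with gradient $e_1/v$, where $0<v<\pi/3$. Let $\sigma$ and $K$ be given by Proposition \ref{weighted}.

Let $\eps>0$. We move the origin of space-time to a suitable point on the graph of $\Theta$. Then, for arbitrarily large $r$, we have $\Theta(0)=0$ and over $B_r$
\[
\Theta(x)\geq x_1/v-\eps r,\qquad\dist(y,\Pi)\le C_\eps r\,e^{-\kappa_1(\Theta(x)-t)}\quad\text{on }\spt\mu_t .
\]
Put $\tilde s:=x_1-vt-2\eps r$. Where $|x|<r$ and $\tilde s\geq0$ we have $\Theta-t\geq\tilde s/v+\eps r/2$. This region therefore contains no point of $Z_t$, and on the support there
\begin{equation}\label{close}
\dist(y,\Pi)\le o(1)\,e^{-\kappa_1\tilde s/v}\quad\text{as }r\to\infty .
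\end{equation}

We improve the rate with a barrier. Let $\kappa_2:=\min\{\kappa_1/v,v/2\}$, $t_0:=r/(10(n+1))$ and
\[
f:=3e^{-v\tilde s}+e^{-\kappa_2\tilde s-\kappa_2v(t+t_0)/2}+e^{\langle x\rangle+(n+1)t-r/2}.
\]
Each summand satisfies $(\partial_t-\dm D)f\geq0$, whatever the tangent plane. For $|t|\le t_0$ we have $f\geq3$ where $\tilde s\le0$ or $|x|\geq0.9r$. In view of \eqref{close}, the function $(\dist(y,\Pi)-f)_+^3$ is therefore $C^2$ near the support of the flow, and vanishes on it for $|x|\geq0.9r$ and for $t=-t_0$. Since $|y-y'|$ is convex, \eqref{master} with $\xi=0$ shows $\dist(y,\Pi)\le f$ on the support for $|x|<r$ and $|t|\le t_0$. In particular
\[
\dist(y,\Pi)\le3e^{-v\tilde s}+e^{-\kappa_3r}\quad\text{for }|x|\le r/5,\ |t|\le t_0/2,\ \tilde s\geq0,
\]
where $\kappa_3>0$ does not depend on $\eps$.

Now apply Proposition \ref{weighted} with $\ell=5\eps r$. We have $\phi\le Ce^{5v\eps r}e^{-\sigma\langle(x,t)\rangle}$, and $\tilde s\geq3\eps r-K$ on $\{s\geq\ell-K\}$. Splitting the integral into the region $\{|x|\le r/5,\ |t|\le t_0/2\}$ and its complement, we get
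\[
\int_\R\mathcal J\dd t\le Ce^{5v\eps r}\big(e^{-6v\eps r}+e^{-2\kappa_3r}+e^{-\sigma t_0/4}\big).
\]
For small $\eps$ this tends to $0$ as $r\to\infty$. But $B_1\subset Z_t$ for $t\geq C_0+r_0$, by Proposition \ref{eternal}(a). So $\int\mathcal Z\dd t\geq c>0$ independently of $r$, a contradiction.
\end{proof}

\section{Local regularity with optimal waiting time}\label{sec:regularity}

We return to the original scale. Theorem \ref{lipschitz} controls the mass ratios, and Theorem \ref{endtime} then gives smoothness.

\begin{lem}\label{single}
Consider a flow and a ball $B(x_0,r)$ as in Theorem \ref{speed}, with $R_*$ large enough. Then
\[
\theta_{r_0\gamma}(x,t)\le\tfrac98\quad\text{for }|x|\le1-\tfrac\eps2\text{ and }\tfrac3\pi\gamma\big(|x-x_0|+r+\tfrac\eps4\big)\le t\le t_2 .
\]
\end{lem}

\begin{proof}
Otherwise take counterexamples with $R_*\to\infty$ and continue them by zero after $t_2$. Dilate them parabolically by $L_j=1/\gamma_j$. By Lemma \ref{basic} a subsequence is in Setting \ref{far}, with $U=B_1$ and $I=(0,4)$. Here $X$ is the original space variable and $S=t/\gamma_j$.

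By \eqref{average} there is an $x'\in B(x_0,r)$ with $\theta_{r_{\lambda/2}\gamma}(x',0)\le2-\lambda/2$. We may assume that these points converge to some $X'$. Lemma \ref{arrival}(c) gives $\Theta_1(X')=0$, so $\Theta_1(X)\le\frac3\pi|X-X'|$ by Theorem \ref{lipschitz}. For large $j$, Lemma \ref{arrival}(a) gives the asserted bound at the time $\frac3\pi\gamma(|x-x_0|+r+\eps/8)$, for all $|x|\le1-\eps/2$. Lemma \ref{spread} extends it to the later times in question, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed}]
By Lemma \ref{single} and \eqref{average}, Theorem \ref{endtime} applies at $(x_*,t_2)$ with $\varrho=\sqrt{\eps\gamma}/4$, once $\gamma$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We normalise $a=0$, $t_1=0$ and $\rho=1$. The case $\gamma=0$ follows from the cases $\gamma>0$, so let $\gamma>0$.

\emph{Height.} For $\kappa\geq1$ the function
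\[
f:=\gamma+2\exp\big(\kappa(|z|^2-3)+(2n+16)\kappa^2t\big)
\]
satisfies $(\partial_t-\dm D)f\geq0$ in $\mathbf B(0,2)$, and $f\geq2$ for $|z|^2\geq3$. Using $(|y|-f)_+^3$ in \eqref{master}, together with \eqref{hypa}, gives $|y|\le f$ on the support. Choose $\kappa=1/(8(n+8)t)$ and put $c_*:=1/(16(n+8))$. We find that on the time interval $[0,t]$ the support in $\mathbf B(0,3/2)$ satisfies
\[
|y|\le\bar\gamma(t):=\gamma+2e^{-c_*/t}.
\]
For small $\alpha_0$ and $\gamma_0$, the restriction to $\mathbf C(0,1,1)$ is thus a flow of height $\bar\gamma(t)$ over $B_1$ on $[0,t]$.

\emph{Mass ratios for $t\le\sqrt\gamma$.} Choose $\sigma\in(0,1/8)$ with $2-\lambda\le(2-\lambda/2)(1-2\sigma)^n$. For small $\gamma_0$ the height up to time $\sqrt\gamma$ is at most $\gamma':=(1+\sigma/2)\gamma$. Also $\nu_0(B_{1-\sigma})\le(2-\lambda)\omega_n$ by \eqref{hypb}. We apply Lemma \ref{single}, scaled to the domain $B_{1-\sigma}$, with $x_0=0$, $r=1-2\sigma$, $\eps=\sigma$ and $\lambda/2$ in place of $\lambda$. For $t\le\min\{t_2,\sqrt\gamma\}$ this gives $\theta_{r_0\gamma'}(x,t)\le9/8$ in the two cases
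\begin{align}
|x|\le\sigma/4,&\quad t\geq t_*:=(1-\sigma)\tfrac3\pi\gamma,\label{early}\\
|x|\le1/2,&\quad t\geq2\gamma .\label{wide}
\end{align}

\emph{Mass ratios for $t>\sqrt\gamma$.} Let $|x|\le1/8$ and $r:=Mr_0\bar\gamma(t)$, with a large dimensional constant $M$. The quotient $r/\sqrt t$ is as small as we wish if $\alpha_0$ and $\gamma_0$ are small, independently of $\lambda$. By \eqref{wide} and the remark after \eqref{average}, $\theta_r(x,\sqrt\gamma/4)\le15/8$. Lemma \ref{spread}, scaled to the height $\bar\gamma(t)$, yields
\begin{equation}\label{late}
\theta_r\le9/8\quad\text{on }B(x,\sqrt t)\times[t/2,t].
\end{equation}

\emph{Conclusion.} For $t\in(\frac3\pi\gamma,t_2]$ put $\varrho(t):=\frac14\sqrt{t-t_*}\geq\frac14\sqrt{\sigma t}$. Decreasing $\gamma_0$ if necessary, \eqref{early}, \eqref{late} and \eqref{average} show that the height and mass hypotheses of Theorem \ref{endtime} hold with radius $\varrho(t)$ at every $(x,t)$ with $|x|\le\gamma_0$.

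So if $x\in\spt\nu_t$, then the flow is a smooth graph of multiplicity one on $B(x,\varrho(t)/2)\times[t-\varrho(t)^2/4,t)$. In particular $x'\in\spt\nu_{t'}$ for all $(x',t')$ in this set. We have $0\in\spt\nu_{t_2}$, and $\varrho$ is bounded below. Hence every point of $B_{\gamma_0}\times I$ is reached from $(0,t_2)$ in finitely many such steps. This gives the graphical representation.

Finally, we apply Theorem \ref{endtime} at final times decreasing to $t$. We obtain $|D^ju(\cdot,t)|\le C_j\bar\gamma(t)\varrho(t)^{-j}$, which implies the stated estimate.
\end{proof}

\appendix
\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Proposition \ref{sharp}]
Both examples are products of a planar flow with $\R^{n-1}$, placed in $\R^{n+1}\subset\R^{n+k}$. We write $y_1$ for the first vertical coordinate.

Let $\delta\in(0,1)$, $v:=\pi/(3\gamma)$ and $s:=x_1+1-\delta-vt$. Consider
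\[
M_t:=\{s\le0,\ y_1=0\}\cup\big\{s\geq0,\ |y_1|<\gamma,\ \sin(v(\gamma-|y_1|))=e^{-vs}\sin(\pi/3)\big\}.
\]
In the $(x_1,y_1)$-plane this is a half-line and two arcs of grim reapers, which meet at angles $2\pi/3$. The conormals at the junction add up to zero. Hence $M_t$ is an integral varifold with $H=ve_1^\perp$, and $(M_t)$ is a Brakke flow of height $\gamma$.

As $\gamma\to0$, the mass of $M_0$ in $\mathbf B(0,1)$ tends to $2\omega_n-\Leb^n(B_1\cap\{x_1<\delta-1\})$. So for some $\lambda=\lambda(\delta)>0$ and all small $\gamma$, the hypotheses of Theorem \ref{main} hold with $a=0$, $\rho=1$, $t_1=0$ and $t_2=\alpha_0$. But $M_t$ has two points above $x=0$ for all $t<(1-\delta)\frac3\pi\gamma$. Letting $\delta\to0$ shows that $3/\pi$ is optimal in Theorem \ref{main}. For Theorem \ref{speed} use the same flow, a small ball $B(x_0,r)$ just behind the initial junction, $x_*=0$, and small $\eps$.

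For the last statement let $\varepsilon:=2\gamma/\pi$. Take the union of the plane $\{y=0\}$ with the Angenent oval
\[
\cos(y_1/\varepsilon)=e^{(t-\delta\varepsilon)/\varepsilon^2}\cosh(x_1/\varepsilon),\qquad|y_1|<\gamma .
\]
At $t=0$ the oval is convex and lies in $\{|x_1|\le\delta+\varepsilon\}$. So for small $\gamma$ the total mass in $\mathbf B(0,1)$ is at most $\omega_n+C\delta$. This is less than $(2-\lambda)\omega_n$ for any given $\lambda$ if $\delta$ is small. The flow is not graphical above $x=0$ before the oval disappears at the time $2\delta\gamma/\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{allard} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{allard86} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44} (1986), 1--28.

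\bibitem{brakke} K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Mathematical Notes 20, Princeton University Press, 1978.

\bibitem{cm} T.~H. Colding and W.~P. Minicozzi II, \emph{Minimal submanifolds confined in space}, arXiv:2605.15031.

\bibitem{dgs} G. De Philippis, C. Gasparetto and F. Schulze, \emph{A short proof of Allard's and Brakke's regularity theorems}, arXiv:2306.02490.

\bibitem{dr} G. De Philippis and F. Rindler, \emph{On the structure of $\mathscr A$-free measures and applications}, Ann. of Math. (2) \textbf{184} (2016), 1017--1039.

\bibitem{fm} P.~C. Fife and J.~B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{gr} T. Gallay and E. Risler, \emph{A variational proof of global stability for bistable travelling waves}, arXiv:math/0612684.

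\bibitem{ilmanen} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.\ 520.

\bibitem{kt} K. Kasai and Y. Tonegawa, \emph{A general regularity theory for weak mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 1--68.

\bibitem{lahiri} A. Lahiri, \emph{A new version of Brakke's local regularity theorem}, arXiv:1601.06710.

\bibitem{mnt} C. Mantegazza, M. Novaga and V.~M. Tortorelli, \emph{Motion by curvature of planar networks}, arXiv:math/0302164.

\bibitem{openai} OpenAI, \emph{Almost-everywhere regularity of stationary integral varifolds}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{stein} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{st} S. Stuvard and Y. Tonegawa, \emph{End-time regularity theorem for Brakke flows}, Math. Ann. \textbf{390} (2024), 3317--3353; arXiv:2212.07727.

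\bibitem{tonegawa} Y. Tonegawa, \emph{A second derivative H\"older estimate for weak mean curvature flow}, Adv. Calc. Var. \textbf{7} (2014), 91--138.

\bibitem{white} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. (2) \textbf{161} (2005), 1487--1519.

\end{thebibliography}

\end{document}
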